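\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{statement}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\L{\mathcal{L}}
\def\cro{\mathrm{cr}}

\title{The inverse problem for arbitrary cylindrical electrical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the inverse problem for the universal response matrix of an electrical network on a cylinder. As conjectured by Lam and Pylyavskyy, this matrix determines a critical network up to star-triangle moves and electrical $R$-matrices, and the space of such matrices is stratified by semi-closed cells. Every network reduces to a critical one by local moves, provided that negative conductances are allowed along the way; we show that this proviso is necessary. We also characterize universal response matrices by total nonnegativity and rationality.
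\end{abstract}
\maketitle

\section{Introduction}

A network of resistors can be probed by imposing voltages at its boundary vertices and measuring the currents. The inverse problem asks which measurements occur, and how much of the network they determine. For networks in a disk it was solved by Curtis, Ingerman and Morrow \cite{CIM} and by Colin de Verdi\`ere, Gitler and Vertigan \cite{dVGV}. Every such network reduces by local moves to a \emph{critical} one, which its response matrix determines up to star-triangle moves. The response matrices are characterized by the nonnegativity of their circular minors, and they form a union of cells.

Lam and Pylyavskyy \cite{LP} took up the problem on a cylinder. Their datum is the \emph{universal response matrix} $\L(G)$, the response of the universal cover of $G$. They found a new equivalence, the \emph{electrical $R$-matrix}, and solved the problem for one family of graphs $N(m)$, whose medial graphs are grids with $m$ closed wires \cite[Theorem 6.2]{LP}. For general networks they conjectured analogues of four parts of the planar theory \cite[Conjecture 6.3]{LP}. They left the characterization of the matrices open, and pointed to rationality as a possible missing condition \cite[Remark 5.1]{LP}.

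Our main result settles all five parts. A \emph{signed move} is a local move in which conductances may be negative, as they are in the construction of the $R$-matrix in \cite{LP}. Precise definitions are in Section \ref{sec:networks}.

\begin{statement}\
\begin{enumerate}
\item Signed moves transform every cylindrical network into a critical one with no more edges.
\item Two cylindrical networks with the same universal response matrix are connected by signed moves. If both are critical, then star-triangle moves with positive conductances and electrical $R$-matrices suffice.
\item Let $G$ be a critical graph with $m$ closed wires. The conductances on $G$ that have a given universal response matrix, if there are any, form one orbit of $S_m$, acting by $R$-matrices conjugated by star-triangle moves. The orbit has $m!/\prod_a m_a!$ elements, where the $m_a$ are the multiplicities of the radii of the closed wires. If $G$ is canonical in the sense of \cite{LP}, then the conductances off the closed wires are unique.
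\item A matrix is the universal response matrix of a cylindrical network if and only if it is symmetric and periodic, has zero row sums, is cylindrically totally nonnegative, and has rational generating functions.
\item The space $X$ of universal response matrices, with the topology of entrywise convergence, is a disjoint union of cells, one for each critical graph up to star-triangle moves. The cell of a graph with $d$ edges and $m$ closed wires is homeomorphic to $\R_{>0}^{d-e}\times\R_{\geq0}^{e}$, where $e=\max(m-1,0)$. Its closure adds finitely many cells of smaller dimension.
\end{enumerate}
\end{statement}

Our second result shows that signed moves are needed. There is a network that cannot be made critical by $R$-matrices and local moves with positive conductances (Theorem \ref{thm:counter}). So if only these moves are allowed, part (1') and the first assertion of part (2') of \cite[Conjecture 6.3]{LP} are false.

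\medskip

The proof compares a periodic matrix with finite planar networks that reproduce it on large windows. A counting argument shows that the wires of these networks stabilize to a periodic pattern, which can be peeled from the boundary one crossing at a time. What remains is a grid that need not be periodic, and a limit of its translates is periodic. Groves are not used, and we obtain a new proof of the result for $N(m)$.

Peeling is the method of \cite{CIM}. Its use for networks with identified boundary vertices follows Lam \cite{Lam}, and treating voltages and their conjugates together on medial cells follows Johnson \cite{Joh}. The smoothing argument of Lemma \ref{lem:descent} is of the kind used in \cite{CCE}. Extracting a factor by a limit goes back to Aissen, Schoenberg and Whitney, and is carried out for totally nonnegative loop groups in \cite{LP1}, our model for Section \ref{sec:grids}. Kenyon \cite{Ken} studied annular networks through their medial graphs and the connection Laplacian. Jekel \cite{Jek} studied lens removal on the annulus, and recovered certain annular networks from the ordinary response matrix.

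\section{Electrical networks}\label{sec:networks}

\subsection{Universal response matrix}
We picture the universal cover of the cylinder as a horizontal strip. The deck transformation $\sigma$ moves it one period to the right. A \emph{cylindrical network} is a finite graph with positive conductances, embedded in the cylinder and meeting the boundary exactly in its boundary vertices. These are fixed throughout, $n$ on the top and $n'$ on the bottom. We assume that every component contains a boundary vertex and, adding isolated vertices if necessary, that $n,n'\geq1$. As in \cite{LP}, Kirchhoff and response matrices have nonnegative off-diagonal entries.

Call a matrix $\L$ indexed by the boundary vertices of the strip \emph{admissible} if it satisfies the conditions in part (4) of the Theorem, that is:
\begin{itemize}
\item[(A1)] $\L$ is symmetric and $\sigma$-invariant, and each row is absolutely summable with sum zero;
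\item[(A2)] $\det(\L_{i_aj_b})_{a,b=1}^k\geq0$ whenever $i_1,\dots,i_k,j_k,\dots,j_1$ are distinct and occur in this cyclic order around the strip;
\item[(A3)] every series $\sum_{k\geq0}\L_{i,\sigma^kj}z^k$ is rational.
\end{itemize}
The rows of such a matrix decay exponentially. It acts as $L(\sigma)$, for a matrix $L(z)$ of rational functions with no poles on the unit circle.

The Kirchhoff operator on the cover of a network $G$ is $K(\sigma)$, where $K(z)$ is a matrix of Laurent polynomials. The interior block $K_I(z)$ is negative definite for $|z|=1$. Hence a finitely supported boundary potential has a unique bounded harmonic extension, and this extension decays exponentially. The potentials of the truncations used in \cite{LP} converge to it. So $\L(G)$ corresponds to the Schur complement $L(z)=K(z)/K_I(z)$, as in \cite{Ken}. This gives (A1) and (A3), while (A2) is \cite[Proposition 5.5]{LP}. Thus $\L(G)$ is admissible.

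\subsection{Medial diagrams}
A \emph{diagram} in a cylinder or disk is a finite system of curves in general position, called \emph{wires}, with a checkerboard coloring of the complementary \emph{cells} and a positive conductance at each crossing. Each wire is closed or is an \emph{arc} with two \emph{ends} on the boundary. We require every component of the union of the wires to meet the boundary. On the cylinder there are $p\geq2$ ends on the top and $q\geq2$ on the bottom. Diagrams are taken up to isotopy fixing the boundary, and a disk is regarded as its own cover.

The medial graph of a network is a diagram with $p=2n$ and $q=2n'$. Its black cells are the vertices and its crossings are the edges. Conversely, a diagram comes from a network if every black cell is a disk meeting the boundary in at most one interval.

A diagram or network is \emph{critical} if its lifted wires are simple and not closed, and any two of them cross at most once. In a disk we also say \emph{lensless}. An arc on the cylinder is a \emph{through arc} if it joins top to bottom, and is \emph{returning} otherwise. The \emph{matching} $f$ of a diagram exchanges the two ends of each lifted arc.

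The ends cut the boundary of the cover into \emph{segments}. We number the segments on each side by $\Z$ from left to right, so that segment $i$ has ends $i\pm\frac12$. For a set $A$ of segments, $\bar A$ is the set of their ends. For a space $U$ of functions on segments, $U_A$ is the subspace supported in $A$.

A \emph{solution} of a diagram $D$ is a real function $x$ on the cells of the cover such that
\begin{equation}\label{eq:CR}
x_Q-x_{Q'}=c\,(x_P-x_{P'})
\end{equation}
at every crossing. Here $c$ is the conductance, and $P,Q,P',Q'$ are the adjacent cells in counterclockwise order, with $P,P'$ black. No growth condition is imposed. Let $W(D)$ be the space of finitely supported functions on segments that are boundary values of solutions. On the cylinder it is a module over $\R[\sigma^{\pm1}]$.

For a network, the black part $u$ of a solution is a harmonic potential and the white part $v$ is its conjugate. The current at a boundary vertex is a signed difference $\partial v$ of the two neighboring white values. For admissible $\L$ put
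\[
W(\L)=\{(u,v)\text{ finitely supported on the segments}:\L u=\partial v\}.
\]
Let $\Pi(z)$ be $1-z$ times a common denominator of $L(z)$. For every finitely supported $u$, the potential $\Pi(\sigma)u$ occurs in $W(\L)$, and it determines the corresponding $v$. Therefore $W(\L)$ has rank $n+n'$ and determines $\L$.

\begin{lemma}\label{lem:WL}
For a cylindrical network $G$ we have $W(G)=W(\L(G))$.
\end{lemma}
\begin{proof}
Take a solution with finitely supported boundary values $(u,v)$. By Cramer's rule, applying $\det K_I(\sigma)$ makes its potential finitely supported in the interior too. So $\det K_I(\sigma)$ annihilates the summable vector $\L u-\partial v$, which is therefore zero.

Conversely, let $\L u=\partial v$. The decaying harmonic extension of $u$ has a conjugate on the strip, which we normalize to tend to zero at the far left. On each side it has the same differences and the same limit as $v$, so it equals $v$.
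\end{proof}

\subsection{Local electrical equivalences}
The \emph{local moves} are the removal of a loop or an interior pendant vertex, the series and parallel moves, the star-triangle move, and their inverses. Each is performed inside a disk. In a diagram they remove a monogon cell, replace a bigon cell by one crossing, or flip a triangular cell. We call the last of these a \emph{triangle move}.

A \emph{signed move} is either a local move with nonzero real conductances for which the usual formulas make sense, or the insertion or removal of two edges with conductances $c$ and $-c$. Such a pair is equivalent to no edge when in parallel, and to a contracted edge when in series. All these moves preserve the possible values of solutions outside the disk. Hence they preserve $W$.

\section{Peeling a diagram}

\subsection{Reduced diagrams}
Call a diagram \emph{reduced} if no sequence of triangle moves produces a monogon or bigon cell. Local moves take any diagram to a reduced one without adding crossings. Critical diagrams are reduced, because triangle moves preserve the crossing numbers of lifted wires.

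We use the theorem of de Graaf and Schrijver \cite{dGS}: by isotopies, triangle moves, and Reidemeister moves deleting empty monogons and bigons, any system of closed curves in general position on a closed surface can be changed into one in which each curve, and each pair of curves, has the fewest crossings that homotopy allows.

\begin{lemma}\label{lem:tight}
A reduced diagram has the fewest crossings among the curve systems homotopic to it with ends fixed. Its lifted arcs are simple, and two of them cross once if their ends interlace and not at all otherwise. A closed wire has winding number $k\neq0$, crosses each through arc $|k|$ times, and crosses no returning arc.
\end{lemma}
\begin{proof}
Close each arc by attaching a band to the boundary. Then cap each boundary circle of the new surface with a punctured torus. Every face that meets the old boundary now contains a handle, so all moves take place in the original surface. Only triangle moves can occur, so each wire and each pair of wires already has the fewest possible crossings.

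Now compare with the following homotopic system. Returning arcs are flattened semicircles in thin collars of the boundary. Through arcs are vertical in the collars and straight between them. Closed wires run nearly horizontally in the middle, or are tiny circles if $k=0$. In a disk, use chords. This system attains the stated numbers, which are also evident lower bounds. A wire with $k=0$ would have no crossings and would be disconnected from the boundary.
\end{proof}

\subsection{Boundary crossings}
A segment $i$ is a \emph{descent} of a matching if the arcs at its two ends are distinct and interlace. A \emph{boundary crossing} at $i$ is a crossing that cuts off a triangular cell with base $i$. Removing it, together with its translates, gives a diagram $D'$. By \eqref{eq:CR}, the boundary values of $D$ and $D'$ are related by
\begin{equation}\label{eq:peel}
x_i=x'_i\pm t\,(x'_{i+1}-x'_{i-1})
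\end{equation}
at $i$ and its translates, and they agree elsewhere. The \emph{parameter} $t$ is the conductance or its reciprocal. This choice and the sign depend only on the color and side of $i$.

\begin{lemma}\label{lem:descent}
If $i$ is a descent of a reduced diagram $D$, then triangle moves produce a boundary crossing at $i$.
\end{lemma}
\begin{proof}
We may ignore conductances. Consider a triangle move $H\to H^*$ and a smoothing $H/c$ of one crossing, and suppose that $H/c$ has no bigon cell. If $c$ is not a corner of the triangle, the move commutes with the smoothing. If it is a corner, the smoothing must open the triangle, and the corresponding smoothing $H^*/c$ is isotopic to $H/c$. In both cases $H/c$ and $H^*/c$ are equivalent under triangle moves.

Attach a new boundary crossing $c$ to $D$ at $i$, obtaining $H_0$ with $H_0/c=D$. Two lifted arcs of $H_0$ cross twice. By Lemma \ref{lem:tight}, there are triangle moves $H_0\to\dots\to H_r$ such that $H_r$ has a monogon or bigon cell $F$. By the first paragraph every $H_s/c$ is equivalent to $D$, so $c$ is a corner of $F$.

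The lifted wires that cross at $c$ are distinct. Hence $F$ is a bigon, with a second corner $c'$. The smoothing at $c$ opens $F$, since it would otherwise leave a monogon. So $H_r/c$ is isotopic to a smoothing $H_r/c'$. Apply the first paragraph to $c'$ and the reversed moves. It shows that $H_0/c'$ is equivalent to $D$, and $H_0/c'$ has the boundary crossing $c$.
\end{proof}

An arc is \emph{trivial} if it joins the two ends of a segment $i$. In a reduced diagram it has no crossings. Then $x_i$ is unconstrained, and $x_{i-1}=x_{i+1}$.

A \emph{peeling step} either removes a boundary crossing at a descent, or erases a trivial arc from a boundary circle that has at least four ends. It preserves being reduced and being critical, and its effect on $f$ depends only on $f$. It decreases either the number of ends or the number of interlacing pairs modulo $\sigma$. So peeling terminates.

If there are returning arcs on some side, a shortest one is trivial or adjacent to a descent. Hence in a disk peeling ends with a single wire. On the cylinder it ends with one of two kinds of matching:
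\begin{itemize}
\item \emph{split}: $p=q=2$ and all arcs are trivial;
\item \emph{straight}: all arcs are through arcs, and no two interlace.
\end{itemize}
A reduced diagram with a split matching has no closed wires, since they would be disconnected from the boundary.

\subsection{The cut-point lemma}
The following is a form of the cut-point lemma of Curtis and Morrow \cite{CM}; compare \cite{Lam}. We prove it because our black cells may meet the boundary more than once.

\begin{lemma}\label{lem:cut}
Let $\Gamma$ be a lensless diagram in a disk and $A$ a proper interval of segments. Then $\dim W(\Gamma)_A$ is the number of wires with both ends in $\bar A$. In particular, let $i$ be an extreme segment of $A$ with outer end $g$. Then some $x\in W(\Gamma)_A$ has $x_i\neq0$ if and only if the wire from $g$ ends in $\bar A$.
\end{lemma}
\begin{proof}
Peeling shows that $\dim W(\Gamma)$ exceeds the number of wires by one. Since constants are solutions, this settles the intervals that omit one segment, and with them the case of a single wire.

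For the other intervals, use induction along a peeling step $\Gamma\to\Gamma'$ at a segment $j$. If the step erases a trivial wire, compare $A$ with the interval of those segments of $\Gamma'$ that it contains. Both quantities drop by one if $j\in A$, and are unchanged otherwise.

If the step removes a crossing, neither quantity changes unless $j$ is outside $A$ and adjacent to it. Say $j+1\in A$. Let $\epsilon_\pm\in\{0,1\}$ record whether the wire of $\Gamma'$ from $j\pm\frac12$ ends in $\bar A$. These two wires do not cross, so $\epsilon_-\leq\epsilon_+$. By \eqref{eq:peel}, $W(\Gamma)_A$ is isomorphic to the subspace of $W(\Gamma')_{A\cup\{j\}}$ on which $x'_j\pm tx'_{j+1}=0$. By induction this equation is nontrivial exactly when $\epsilon_+=1$. So both quantities for $\Gamma$ exceed those for $\Gamma'$ by $\epsilon_--\epsilon_+$.
\end{proof}

\section{Factorization of grids}\label{sec:grids}

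\subsection{Transfer matrix}
A \emph{grid} has $m\geq0$ horizontal wires and a vertical wire at each half-integer. Its conductances need not be periodic. Its cells are $(r,j)$, where $0\leq r\leq m$ counts downwards and $j\in\Z$. Multiply the value on $(r,j)$ by a sign $\epsilon_{j-r}$, where $\epsilon_{d+2}=-\epsilon_d$, and where $\epsilon_d\epsilon_{d+1}=1$ when the cell $(0,d)$ is black. We use these signs whenever we deal with a grid. Equation \eqref{eq:CR} becomes
\begin{equation}\label{eq:grid}
x^r_j=x^{r-1}_{j-1}+\gamma^r_j\,(x^r_{j-1}+x^{r-1}_j),
\end{equation}
where the \emph{weight} $\gamma^r_j>0$ is a conductance or its reciprocal.

Solutions that vanish at the far left satisfy $x^m=Tx^0$, for a lower triangular \emph{transfer matrix} $T$ with positive diagonal. It is the product of the transfer matrices of the $m$ layers. Its entries are weighted sums over paths with downward, rightward and diagonal steps.

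\begin{lemma}\label{lem:grid}\
\begin{itemize}
\item[(a)] For solutions that vanish in column $a-1$ and have $x^0_{b+1}=0$, the map from $(x^0_a,\dots,x^0_b)$ to $(x^1_{b+1},\dots,x^m_{b+1})$ has rank $\min(m,b-a+1)$.
\item[(b)] If $x^0_j=x^m_j=0$ for $a\leq j<a+m$, then $x$ vanishes in column $a$.
\item[(c)] If $C\geq1$ and $T_{k+1,k}\leq CT_{k+1,k+1}$ for $|k-j|\leq m$, then $C^{-2m}\leq\gamma^r_j\leq C^{2m}$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from the Lindstr\"om--Gessel--Viennot lemma, since the path graph is planar and has positive weights. For (a), use the disjoint diagonal paths from $(0,b+1-r)$ to $(r,b+1)$. For (b), use those from $(r,a)$ to $(m,a+m-r)$.

For (c), put $P^r_k=\gamma^1_k\cdots\gamma^r_k$, with $P^0_k=1$. Listing the paths gives
\[
\frac{T_{k+1,k}}{T_{k+1,k+1}}=\sum_{r=1}^m\left(\frac{P^{r-1}_k}{P^r_{k+1}}+\frac{P^r_k}{P^{r-1}_{k+1}}\right).
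\]
Each term is at most $C$. By induction on $r$ we get $C^{-r}\leq P^r_j\leq C^r$.
\end{proof}

\subsection{Periodic factorization}
Let $V$ be the space of bottom rows $x^m$ of the solutions with $x^0=0$. Such a solution is determined by its values in any one column, and these values are arbitrary. So $\dim V=m$ by Lemma \ref{lem:grid}(b). The space $V$ contains the positive sequence $h$ with $h_j=\gamma^m_jh_{j-1}$.

\begin{lemma}\label{lem:V}
The space $V$ depends only on $T$. If $T$ is $p$-periodic, then the shift by $p$ acts on $V$ with positive real eigenvalues and one-dimensional eigenspaces.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:grid}(a), the restrictions of $V$ to $[a,\infty)$ are the restrictions of the sequences $Tx$ with $x$ finitely supported in $(-\infty,a)$. By (b), restriction is injective on $V$. This proves the first claim.

Suppose that $x^{r-1}$ is eventually of one weak sign as $j\to\infty$. Choose $h^r>0$ with $h^r_j=\gamma^r_jh^r_{j-1}$. By \eqref{eq:grid}, $x^r_j/h^r_j$ is eventually monotone, so $x^r$ is also eventually of one weak sign. By induction this holds for every element of $V$.

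A negative or nonreal eigenvalue would give an element of $V$ that changes sign infinitely often. So the eigenvalues are positive, and each eigenvector has one weak sign on all of $\Z$. A two-dimensional space of sequences always contains one that takes both signs, so the eigenspaces are lines.
\end{proof}

A $p$-periodic grid with $m\geq1$ is the medial diagram of a network $N(m)$ of \cite{LP}. Its \emph{radii} are $\rho_r=\gamma^r_1\cdots\gamma^r_p$. We need three facts from \cite[Sections 4 and 6.1]{LP}. The $R$-matrix changes the positive weights of two adjacent layers by a sequence of signed moves. It exchanges their radii. These transformations generate an action of $S_m$.

\begin{prop}\label{prop:factor}
Suppose that the transfer matrix $T$ of a grid is $p$-periodic. Then $T$ is the transfer matrix of a $p$-periodic grid. Moreover, $T$ determines $m$ and the multiset of radii, and there is exactly one such grid for each ordering of this multiset.
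\end{prop}
\begin{proof}
By Lemma \ref{lem:grid}(c), the weights are bounded away from $0$ and $\infty$. So some subsequence of the translates of the grid by $p,2p,\dots$ converges to a grid with transfer matrix $T$. The shift has positive real spectrum on $V$, so the translates of $h$ converge projectively to an eigenvector. Hence the last layer of the limit grid is periodic. Divide $T$ by the transfer matrix of this layer. The quotient is periodic and is the transfer matrix of a grid with $m-1$ layers. Existence follows by induction.

For a periodic grid, the shift acts on the column values of the solutions with $x^0=0$ by a triangular matrix with diagonal $\rho_1,\dots,\rho_m$. So the radii are its eigenvalues on $V$. By Lemma \ref{lem:V}, $T$ and $\rho_m$ determine $h$ up to scale, and hence determine the last layer. Uniqueness follows by induction. The $R$-matrices realize every ordering.
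\end{proof}

\subsection{Crossings between closed wires}
Write $e_r(s)$ for a crossing between the $r$th and $(r+1)$st horizontal strands, placed inside a column. With our signs, passing it from left to right replaces $x^r$ by $x^r+s(x^{r-1}+x^{r+1})$, where $s$ is the conductance or its reciprocal. A triangle move pushes such a crossing through a vertical wire.

A \emph{braided grid} is a periodic grid with words in the $e_r$ inserted periodically in its columns. Every reduced diagram with a straight matching is a braided grid up to triangle moves. Indeed, by Lemma \ref{lem:tight} the closed wires cross each column from one side to the other and are lensless there. Peeling the column from its left side writes it as a word. If the diagram is critical, then these words are empty, because a crossing between closed wires would repeat infinitely often on one pair of lifts.

\begin{prop}\label{prop:absorb}
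Signed moves transform a braided grid into a periodic grid with positive weights and the same number of horizontal strands.
\end{prop}
\begin{proof}
Take a maximal run of consecutive indices $r$ for which $e_r$ occurs, and work in the annulus formed by the strands involved. We may thus assume that $m\geq2$ and that all of $e_1,\dots,e_{m-1}$ occur. By induction it suffices to eliminate $e_{m-1}$.

For solutions with $x^0=0$, let $M$ be the matrix that carries $(x^1,\dots,x^m)$ once around the cylinder from a chosen cut. It is a product of nonnegative matrices with positive diagonals. A vertical wire passes values from row $r$ to row $r+1$, and $e_r$ passes them from row $r+1$ to row $r$. So $M$ is irreducible, and it has a positive eigenvector $k$.

Read words from left to right, and put
\[
g=e_{m-1}(s_{m-1})\cdots e_1(s_1),\qquad s_r=k_r/k_{r+1}.
\]
This is the only word with these letters that sends $\delta=(0,\dots,0,1)$ to a multiple of $k$. Insert $g^{-1}g$ at the cut by $m-1$ signed moves. The complement of $g^{-1}$ is a rectangle with positive weights, and it sends $\delta$ to a multiple of $k$.

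In this rectangle, push all letters to the right of the vertical wires. Then make the word reduced by triangle and bigon moves. The word began with the letters of $g$, so in the reduced word the strand starting at the bottom crosses all the others. We may therefore arrange the word as $wg^*$, where $w$ involves only $e_1,\dots,e_{m-2}$, and $g^*$ has the same letters as $g$.

The vertical wires and $w$ preserve the line through $\delta$. So $g^*$ sends $\delta$ to a multiple of $k$, and therefore $g^*=g$. It is followed around the cylinder by $g^{-1}$, and the two cancel.
\end{proof}

\section{Locally planar modules}

\subsection{Planar models}
A \emph{window} is the union of a finite interval of top segments and a finite interval of bottom segments. A \emph{right} or \emph{left half-strip} is defined in the same way, with both intervals infinite in that direction.

Let $U$ be a module of finitely supported functions on the segments. A \emph{model} of $U$ on a window $S$ is a lensless disk diagram $\Gamma$ such that $W(\Gamma)_S=U_S$. Here the boundary of $\Gamma$ contains the two intervals of $S$, with their colors and cyclic order. A half-strip whose extreme segments lie in $S$ defines an interval of $\Gamma$, which we denote by the same letter. A statement holds \emph{in large models} if it holds in all models on all sufficiently large windows. We call $U$ \emph{locally planar} if it has rank $(p+q)/2$ and has a model on every window.

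\begin{prop}\label{prop:models}
If $D$ is a critical cylindrical diagram, then $W(D)$ is locally planar, with large pieces of the cover as models. If $\L$ is admissible, then $W(\L)$ is locally planar.
\end{prop}
\begin{proof}
We claim that $W(D)$ has rank $(p+q)/2$, and that a solution with finitely supported boundary values vanishes outside a compact set. For a split diagram this is clear. For a grid it follows from Lemma \ref{lem:grid}(a) and (b). Both properties survive triangle moves and the reversal of peeling steps, so the claim holds.

Since $W(D)_S$ is finite-dimensional, its elements extend to solutions supported inside one piece $\Gamma$ of the cover. Conversely, a solution of $\Gamma$ that vanishes on the two sides extends by zero. So $\Gamma$ is a model.

Now let $\L$ be admissible. Keep the boundary vertices in a large window. Merge all those to its right into one vertex, and all those to its left into another. Add up the corresponding entries of $\L$, and choose the two new diagonal entries to make the row sums zero. Each merged class is a cyclic interval. So by multilinearity and (A2), the resulting finite symmetric matrix has nonnegative circular minors. By \cite{CIM}, such a matrix is the response matrix of a critical network $\Gamma$ in a disk.

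For a fixed smaller window $S$, the space $W(\Gamma)_S$ is defined by the equations $\L u=\partial v$ at the retained vertices and by their sums over the two merged classes. As the large window grows, these finite-dimensional spaces decrease, with intersection $W(\L)_S$. So they are eventually equal to it.
\end{proof}

\subsection{The matching of a module}
\begin{prop}\label{prop:match}
Let $U$ be locally planar. There is a periodic matching $f$ such that, for every end $g$, the wire from $g$ ends at $f(g)$ in large models. Let $A$ be a finite interval or a half-strip, and let $i$ be an extreme segment of $A$ with outer end $g$. Then some $x\in U_A$ has $x_i\neq0$ if and only if $f(g)\in\bar A$.
\end{prop}
\begin{proof}
Say that $g$ \emph{closes in} $A$ if such an $x$ exists. We first show that the following holds in large models:
\begin{equation}\label{eq:closes}
g\text{ closes in }A\iff\text{the wire from $g$ ends in }\bar A.
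\end{equation}
Lemma \ref{lem:cut} gives this for finite intervals. It also gives the forward implication for half-strips, since $x$ has finite support.

Let $A$ be a right half-strip. Pass from $\sigma A$ to $A$ by adding $p+q$ extreme segments one at a time, in any order. The module $U_A$ is free over $\R[\sigma]$ of rank $(p+q)/2$, and $U_{\sigma A}=\sigma U_A$. Hence the new end closes at exactly half of the steps.

Let $\cro(A)$ be the number of wires of a model with exactly one end in $\bar A$. A step lowers this number by one if the wire from the new end ends in the current interval, and raises it by one otherwise. So $\cro(A)\leq\cro(\sigma A)$ in large models, with equality only if \eqref{eq:closes} holds at every step. Apply the same argument to the left half-strips whose ends are complementary to $\bar A$ and to $\overline{\sigma A}$. It gives $\cro(\sigma A)\leq\cro(A)$. This proves \eqref{eq:closes}.

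Now fix an end $g$, say on the top. Let $A_c$ be the right half-strip whose extreme ends are $g$ and the bottom end $c$. If $g$ closes in $A_c$ but not in $A_{c+1}$, then its wire ends at $c$ in large models.

Suppose that $g$ closes in every $A_c$. Fix one of them, $A$. Let $\pi$ be restriction to the bottom, and let $F$ be the free $\R[\sigma]$-module on the bottom segments of $A$. By the Artin--Rees lemma, $\pi U_A\cap\sigma^NF\subset\sigma\pi U_A$ for some $N$. There is an $x\in U_A$ that is nonzero next to $g$ and has $\pi x\in\sigma^NF$. Write $\pi x=\sigma\pi y$ with $y\in U_A$. Then $x-\sigma y$ is supported on the top and is nonzero next to $g$. Thus $g$ closes in a finite interval, and by \eqref{eq:closes} the other end of its wire is the same in all large models.

Finally, if $g$ closes in no $A_c$, then by \eqref{eq:closes} it closes in every left half-strip with extreme end $g$. This is the mirror image of the previous case. So $f$ is defined. It is periodic because a translate of a model is a model.
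\end{proof}

\subsection{Peeling a module}
\begin{prop}\label{prop:peel}
Let $U$ be locally planar with matching $f$, and let $i$ be a descent of $f$. There is a number $t>0$ such that, in large models, a boundary crossing at $i$ must have parameter $t$. The module $U'$ obtained from $U$ by \eqref{eq:peel} with this $t$ is locally planar, and its matching is the peeled matching. Erasing a trivial arc likewise gives a locally planar module.
\end{prop}
\begin{proof}
Say that $i$ is on the top, and put $g=i-\frac12$. By mirror symmetry we may assume that $f(g)$ is not on the top to the left of $g$. The segments from $g$ clockwise to $f(g)$ then form a finite interval or a right half-strip $A$, and $f(g+1)\notin\bar A$. By Proposition \ref{prop:match} there is an $x\in U_A$ with $x_i\neq0$.

Take a large model with a boundary crossing at $i$, and remove that crossing. The new boundary vector $x'$ is supported in $A$, and the wire from $g$ now ends at $f(g+1)$. By Lemma \ref{lem:cut}, $x'_i=0$. So \eqref{eq:peel} reads $x_i=\pm tx_{i+1}$, which determines $t$. By periodicity the translates of $i$ give the same $t$.

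Next fix a window $S$ whose extreme top segments have the color of $i$, and take a large model. We use Lemma \ref{lem:descent} to peel it successively at the translates of $i$ in $S$. An earlier step could destroy a later descent only if $f$ matched the two ends of a translate $j$ with those of $\sigma^kj$ for some $k\neq0$. In that case periodicity would match the ends of $\sigma^kj$ with those of $\sigma^{2k}j$, which is impossible for an involution.

So triangle moves produce boundary crossings at all these translates at once, and each has parameter $t$. The substitution \eqref{eq:peel} preserves support in $S$. Removing these crossings therefore gives a model of $U'$ on $S$. The rank is unchanged.

If $f$ has a trivial arc at $i$, the models show that $U$ contains the indicator function of $i$, and that $x_{i-1}=x_{i+1}$ on $U$. Merging these three segments periodically lowers the rank by one and $p$ by two. The new models are obtained by erasing the trivial wires.
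\end{proof}

\begin{prop}\label{prop:straight}
If $U$ is locally planar with a straight matching, then $U=W(D)$ for a periodic grid $D$. The number of layers and the transfer matrix of $D$ are determined by $U$.
\end{prop}
\begin{proof}
Number the bottom so that $f$ is vertical. Take a sequence of models on increasing windows. In any fixed range of columns, the late models have disjoint vertical wires, and every other wire crosses all of them or none. Push the crossings among these other wires out of the range. We may thus assume that each model contains a grid, on a range of columns that increases to $\Z$.

Let $S$ consist of the segments $a,\dots,b$ on both sides. In a late model, a solution with boundary values supported in $S$ vanishes in column $a-1$. To see this, cut the model down that column and apply Lemma \ref{lem:cut} to the left piece, where no wire has both ends on the cut. The solution likewise vanishes in column $b+1$. Conversely, a solution of the grid that vanishes in these two columns extends by zero.

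By Lemma \ref{lem:grid}(a), a late model with $m$ layers therefore gives
\[
\dim U_S=\max(0,\,b-a+1-m).
\]
Since $U\neq0$, all late models have the same $m$.

By (a) again, for $k\leq j$ some element of $U$ has top values on $(-\infty,j]$ equal to the indicator function of $k$. Its bottom value at $j$ is the $(j,k)$ entry of the transfer matrix of every late model. So these entries stabilize to a periodic matrix $T$ that depends only on $U$.

By (c), a subsequence of the grids converges to a grid with transfer matrix $T$. By Proposition \ref{prop:factor}, $T$ is the transfer matrix of a periodic grid $D$. Finally, (b) shows that both $U$ and $W(D)$ consist of the pairs $(x,Tx)$ in which both sequences are finitely supported.
\end{proof}

\section{The inverse problem on a cylinder}

\subsection{Reduction and recovery}
\begin{proof}[Proof of parts (1), (2) and (3)]
Given a network, make it reduced by local moves and then peel it. After triangle moves it consists of boundary crossings and trivial arcs attached to a split diagram or a braided grid. In the split case it is critical. In the other case apply Proposition \ref{prop:absorb}. This removes the crossings between closed wires and leaves the pattern of crossings between arcs unchanged. The result is critical by Lemma \ref{lem:tight}, which proves (1).

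Let two critical networks have the same universal response matrix. By Lemma \ref{lem:WL} they have the same module $W$. By Propositions \ref{prop:models} and \ref{prop:match} they have the same matching. Peel them by the same sequence of steps. By Proposition \ref{prop:peel}, the parameters removed at each step agree, and so do the remaining modules.

The process ends with identical split diagrams or with two periodic grids. By Proposition \ref{prop:straight} the grids have the same transfer matrix. By Proposition \ref{prop:factor} they are related by $R$-matrices. This proves the second assertion of (2), and the first follows from it and (1).

For a fixed critical graph, fix the triangle moves used in peeling. They give a homeomorphism from the space of conductances to the product of the space of peeled parameters and the space of grid weights. We have just shown that $\L$ determines the parameters, and determines the grid up to the ordering of its radii. This gives the orbit in (3) and its size.

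In a canonical network with $m\geq1$, the closed wires and the through arcs already form a grid. All other crossings lie above or below it. The part above has no arcs returning to the grid, so it can be peeled completely from the top by moves inside it. The part below can be peeled from the bottom in the same way. So the conductances in these two parts are determined by $\L$.
\end{proof}

\subsection{Characterization of response matrices}
\begin{proof}[Proof of part (4)]
Necessity was shown in Section \ref{sec:networks}. Let $\L$ be admissible. By Propositions \ref{prop:models} and \ref{prop:peel}, we can peel $U=W(\L)$ to a locally planar module $U^*$ whose matching is straight or split. In the straight case, $U^*$ is the module of a periodic grid by Proposition \ref{prop:straight}.

In the split case, $U^*$ consists of all finitely supported functions on the segments enclosed by trivial arcs. We claim that the other segments are white. Suppose that one of them, say on the top, is black. Its coordinate is a finite combination $\sum a_ju_j+\sum b_jv_j$ of the original top coordinates, and this combination vanishes on $U$. Peeling preserves the functions that are constant on each color, so $\sum a_j=1$ and $\sum b_j=0$.

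The second equality lets us write $\sum b_jv_j=\sum\beta_j(\partial v)_j$ with $\beta$ finitely supported. Then the summable vector $a+\L\beta$ is orthogonal to every $\Pi(\sigma)u$, so it is zero. But the sum of its entries is $1$ by (A1). This proves the claim. Hence $U^*$ is the module of the split diagram whose annular cell is white.

In both cases, reversing the peeling steps gives a diagram $D$ with $W(D)=U$, all of whose black cells are disks. If a lifted black cell contained two segments $j\neq k$, then $u_j=u_k$ would hold on $U$. This is impossible, because $U$ contains every potential $\Pi(\sigma)u$. So $D$ is the medial diagram of a network $G$, and Lemma \ref{lem:WL} gives $\L(G)=\L$.
\end{proof}

\subsection{Stratification}
For a graph $G$ on the cylinder, let $X(G)$ be the set of universal response matrices of all positive conductances on $G$. By (1) and (2), the sets $X(G)$ partition $X$ as $G$ runs over the critical graphs up to star-triangle moves.

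\begin{lemma}\label{lem:limit}
Suppose that conductances $c^\nu$ on $G$ tend to $c\in[0,\infty]^{E(G)}$, and that their universal response matrices tend to $\L\in X$. Then $\L\in X(H)\subset\overline{X(G)}$, where $H$ is a minor of $G$. It has fewer edges than $G$ unless $c$ is positive and finite.
\end{lemma}
\begin{proof}
For $|z|=1$, the number $-\langle L^\nu(z)u,u\rangle$ is the least energy per period of an extension of $u$ to the cover with multiplier $z$. The minimizers are bounded by $\max|u|$. So these minima converge to the least energy $\mathcal E(z,u)$ for the conductances $c$, where potentials must agree across infinite edges.

By (A1) and the nonnegativity of off-diagonal entries, the rows of the matrices converge in $\ell^1$. Hence $\mathcal E(z,u)=-\langle L(z)u,u\rangle$. In particular $\mathcal E$ is finite and continuous, and $\mathcal E(1,\mathbf 1)=0$.

Finiteness shows that no path of infinite edges joins distinct boundary vertices of the cover. A noncontractible cycle of infinite edges has potential zero when $z\neq1$. So it cannot be joined to the boundary by nonzero edges, or $\mathcal E(z,\mathbf 1)$ would stay away from zero as $z\to1$.

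Delete the zero edges and then the components with no boundary vertex. Contract the infinite edges, deleting those that become loops. The result is a network on a minor $H$, with response $\L$. Any other positive conductances on $H$ arise from a limit with the same zero and infinite edges. The minima again converge, and they are bounded uniformly in $z$. So the Fourier coefficients converge, and $X(H)\subset\overline{X(G)}$.
\end{proof}

\begin{proof}[Proof of part (5)]
Let $G$ be critical with $d$ edges. In the coordinates given by peeling, let $\Omega$ be the closed set of conductances with $\rho_1\geq\dots\geq\rho_m$. Using the differences $\rho_r-\rho_{r+1}$ as coordinates, we see that $\Omega\cong\R_{>0}^{d-e}\times\R_{\geq0}^e$. By (3), the map $\Omega\to X(G)$ is a continuous bijection.

Suppose that the images of a sequence in $\Omega$ converge in $X(G)$. If the sequence had a limit point with a zero or infinite conductance, then by Lemma \ref{lem:limit} and (1) the limit matrix would come from a critical network with fewer than $d$ edges. This contradicts (2). So all limit points lie in $\Omega$, and there is only one by injectivity. Thus the map is a homeomorphism.

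By Lemma \ref{lem:limit}, $\overline{X(G)}$ is the union of $X(G)$ and finitely many sets $X(H)$, where each $H$ has fewer than $d$ edges. It remains to see that each $X(H)$ is a dense subset of one cell. Local moves do not change $X(H)$, so we may assume that $H$ is reduced and peeled as in the proof of (1). Let $H_0$ be the critical graph obtained by omitting the letters $e_r(s)$. Proposition \ref{prop:absorb} gives $X(H)\subset X(H_0)$, and letting every $s$ tend to zero gives $X(H_0)\subset\overline{X(H)}$.
\end{proof}

\subsection{Negative conductances are necessary}
Let $G^+$ be the graph $N(2)$ with one more edge, drawn across a quadrilateral face from a top vertex to a bottom vertex.

\begin{theorem}\label{thm:counter}
No network on $G^+$ can be made critical by electrical $R$-matrices and local moves with positive conductances, even if the number of edges is allowed to increase.
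\end{theorem}
\begin{proof}
The diagram of $G^+$ is a braided grid with two strands and one letter $e_1(s)$. By Proposition \ref{prop:absorb}, $X(G^+)\subset X(N(2))$. The matrix $M$ in the proof of that proposition has positive entries, so its two eigenvalues are distinct. The construction conjugates $M$ to the corresponding matrix of the resulting grid, whose eigenvalues are the radii. So by Proposition \ref{prop:factor}, $X(G^+)$ omits the responses of the networks on $N(2)$ with equal radii. It is therefore a proper subset of a cell.

On the other hand, a local move with positive conductances does not change the set $X(G)$, and an $R$-matrix does not change the graph. If such moves led from $G^+$ to a critical graph, then $X(G^+)$ would be a whole cell.
\end{proof}

\end{document}
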